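\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Proof}{\noindent{\em Proof:} }
\newcommand{\qed}{\ {\it q.e.d.}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Acoustic Operators with Measure Densities\\ and the Harry Dym Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Harry Dym equation is studied on the real line when the initial density $\rho^2$ is a measure. A weak solution in the local smoothing class is shown to be determined by its initial value, whatever the measure, provided that sound rays stay bounded in finite time. The condition $1/\rho=o(x^2)$ is sufficient for this, and the rate is sharp. A global solution is constructed for all data that have finite energy on the right half-line, with no restriction on the left. The construction uses a Liouville transformation which is defined for every non-zero measure, and whose image and inverse are found explicitly.
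\end{abstract}

\section{Introduction}

The subject of this paper is the acoustic operator
\begin{equation}\label{ac}
L_k=D^2+k^2\rho^2,\qquad D=d/dx,
\end{equation}
on the line, together with its isospectral flow
\begin{equation}\label{hd}
(\rho^2)_t=\frac12D^3c,\qquad c=\frac1\rho,
\end{equation}
the Harry Dym equation \cite{kruskal}. Here $c$ is the speed of sound. The operator keeps its meaning when $\rho^2dx$ is replaced by a measure $d\mu=\rho^2dx+d\mu_s$ with a singular part: it is then Krein's string \cite{kk}. We extend the flow to this setting.

For positive $\rho$ with $\rho-1$ in the Schwartz class $\mathcal S$, Beals, Sattinger and Szmigielski \cite{bss} found the image of \eqref{ac} under the Liouville transformation, inverted the transformation by a quadrature, and so solved \eqref{hd} by the scattering method. Riemann--Hilbert methods have since been applied to decaying data \cite{xf}, including data in a weighted $H^1$ space \cite{dq}. Energy estimates give short-time well-posedness for $H^4$ data bounded away from zero \cite{aw}. In the time of travel variable $\xi=\int\rho\,dx$, the function $\frac12D_\xi\log c$ satisfies the defocusing modified KdV equation \cite{kaw}, which Harrop-Griffiths, Killip and Vi\c san \cite{hkv} have solved in $H^s$, $s>-1/2$. In all of these settings $\rho$ is continuous and positive. We know of no published theorem for \eqref{hd} on the line that admits jumps, vacuum, or point masses.

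For related equations more is known about data that do not decay. Solutions with very general data on one half-line have been constructed for KdV \cite{gr}, \cite{grr} and for the Camassa--Holm equation \cite{ek}. Flows for sufficiently differentiable data without decay are constructed in \cite{kkz}, \cite{kwxz}. Uniqueness is known for bounded solutions of KdV \cite{ckv}, and for the Green solutions of KdV in $H^{-1}(\R)$ and of modified KdV in $L^2(\R)$ \cite{ouyang}.

We consider weak solutions of \eqref{hd} for which $\rho^2$, $c$ and $Dc$ are locally square integrable in space-time. Such a solution is called {\it complete} if every curve with $0\le\dot x\le c$ stays bounded in finite time. Our first main result (Theorem \ref{unique}) is that {\it any non-zero locally finite measure is the initial value of at most one complete solution}. Completeness is automatic if $c=o(x^2)$. It is also automatic, with no bound on $c$, if both half-lines have infinite mass at all times (Theorem \ref{criteria}). Uniqueness fails if $c$ is allowed to grow like $\eps x^2$, however small $\eps$ may be.

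Our second main result (Theorem \ref{exist}) is that {\it the complete solution exists for all $t\ge0$ whenever}
\begin{equation}\label{fe}
\int_0^\infty(\rho-1)^2dx+\mu_s([0,\infty))<\infty
\end{equation}
{\it at $t=0$}, and that it depends continuously on the data. The constant background in \eqref{fe} may be replaced by a variable one. Nothing is assumed on the left, and nothing is assumed locally. Since the scaling $\rho(ax,a^3t)$ preserves the norms of $L^\infty$ and $\dot H^{1/2}$, these data are supercritical. Some condition on the right is necessary: a measure that vanishes near $+\infty$ has no complete solution (Theorem \ref{none}). The higher flows of the hierarchy are not treated here.

The time of travel is not a coordinate when $\rho$ vanishes on an interval. In its place we use a Liouville transformation built from the Green's function, for which the range and inversion theorem of \cite{bss} has a counterpart valid for all measures (Theorem \ref{range}). In the new coordinate, Kato's local smoothing argument \cite{kato} gives estimates that do not depend on the behavior of the data at $-\infty$.

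The uniqueness proof does not estimate the difference of two solutions. It compares their wave functions, by adapting the proof of de Branges' ordering theorem \cite{db} to the whole line.\footnote{The action of integrable flows on pairs of Weyl functions by entire matrices has been studied by Remling \cite{rem1}, \cite{rem2}. De Branges' theorem was applied by Eckhardt \cite{eck} to a coupling problem that arises from the Camassa--Holm equation with discrete spectrum.} That proof needs entire functions of zero exponential type in $k^2$. The key point (Theorem \ref{growth}) is that the local square integrability of $Dc$ supplies precisely this bound.

\section{Wave Functions of a String}

By a {\it string} we mean a non-zero, non-negative, locally finite measure $\mu$ on $\R$. Convergence of measures is always tested against continuous functions of compact support. Set $\lambda=k^2$. A {\it wave function} is a continuous solution of
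\begin{equation}\label{string}
D^2\psi+\lambda\psi\,\mu=0
\end{equation}
in the sense of distributions; we take $D\psi$ to be left continuous. For $\lambda$ in $\Omega=\mathbb C\setminus[0,\infty)$ we write $\lambda=-\kappa^2$ with $\Re\kappa>0$.

We recall some facts from \cite{kk}, \cite{kw}. For $\lambda\in\Omega$ there are non-zero wave functions $f$ and $g$, unique up to constant factors, such that $Df$ is square integrable near $+\infty$ and $Dg$ is square integrable near $-\infty$. These {\it Weyl solutions} have no zeros, and when normalized by $f(0)=g(0)=1$ they are analytic in $\Omega$. The functions $p=-Df/f$ and $q=Dg/g$ satisfy
\begin{align*}
p(x)|f(x)|^2&=\int_x^\infty|Df|^2dx'+\kappa^2\int_{[x,\infty)}|f|^2d\mu,\\
q(x)|g(x)|^2&=\int_{-\infty}^x|Dg|^2dx'+\kappa^2\int_{(-\infty,x)}|g|^2d\mu .
\end{align*}
Thus $p+q\neq0$, and
\begin{equation}\label{cone}
p/\kappa\ \mbox{ and }\ q/\kappa\ \mbox{ lie in the closed sector }\ |\arg z|\le|\arg\kappa|.
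\end{equation}
Let $W=fDg-gDf$. The diagonal Green's function is analytic in $\Omega$, is positive for $\lambda<0$, and has non-negative imaginary part for $\Im\lambda>0$. Hence
\begin{equation}\label{green}
G(x,\lambda)=\frac{fg}W=\frac1{p+q}=G_\infty(x)+\int_{[0,\infty)}\frac{d\sigma_x(s)}{s-\lambda},
\end{equation}
where $G_\infty\ge0$, $\sigma_x\ge0$, and $\int(1+s)^{-1}d\sigma_x<\infty$.

For $\lambda<0$ the normalized Weyl solutions are positive, convex, monotone and non-constant, so $g/f$ increases from $0$ to $\infty$. Conversely, {\it if the ratio of two positive wave functions increases from $0$ to $\infty$, then they are multiples of $g$ and $f$}; this is seen by expanding them in the basis $f,g$.

If strings $\mu_n$ converge to a string $\mu$, then for $\lambda<0$ the normalized Weyl solutions converge locally uniformly. Indeed, $0<f_n\le1$ on $[0,\infty)$ and the masses are locally bounded, so the $f_n$ are precompact by \eqref{string}. Any limit is a wave function bounded near $+\infty$, and therefore equals $f$. The same holds for $g$, and then for $W$ and $G$, since $D(g/f)=W/f^2$.

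We need two facts about the limit $\kappa\to\infty$ with $\arg\kappa$ fixed. For any string and any bounded interval $I$,
\begin{equation}\label{crude}
\int_I|p|\,dx=O(|\kappa|).
\end{equation}
If $d\mu=\rho^2dx$ with $\rho$ continuous and positive, then for each $x$
\begin{equation}\label{wkb}
p/\kappa\to\rho(x),\qquad q/\kappa\to\rho(x).
\end{equation}
To prove \eqref{crude} for real $\kappa$, integrate the Riccati equation
\begin{equation}\label{riccati}
Dp=p^2-\kappa^2\mu
\end{equation}
against $\chi^2$, where $\chi\in C_c^\infty$ is real. This gives $\int\chi^2p^2dx=O(\kappa^2)$. The general case follows, since \eqref{cone} and the Schwarz--Pick lemma give $|p(x,\kappa)|\le Cp(x,|\kappa|)$ with $C$ depending only on $\arg\kappa$. To prove \eqref{wkb}, note that the strings $\rho(x+x'/R)^2dx'$ converge to $\rho(x)^2dx'$ as $R\to\infty$. Their Weyl solutions are convex and converge for $\kappa>0$, so $p(x,R\kappa)/R\to\kappa\rho(x)$. By \eqref{cone} and Vitali's theorem this extends to $\Re\kappa>0$. The argument for $q$ is the same.

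Finally, let $\theta=(\theta_1,\theta_2)$ be the row of wave functions with $\theta(0)=(1,0)$, $D\theta(0)=(0,1)$. Then
\begin{equation}\label{data}
f=\theta\alpha,\quad g=\theta\beta,\qquad
\alpha(\lambda)=\binom1{-p(0)},\quad\beta(\lambda)=\binom1{q(0)}.
\end{equation}
The Weyl matrix $\mathcal M=(\alpha\beta^T+\beta\alpha^T)/2W$ is analytic in $\Omega$, is real for $\lambda<0$, and satisfies
$$
\Im\mathcal M=-|W|^{-2}\big(\Im p(0)\,\beta\beta^*+\Im q(0)\,\alpha\alpha^*\big)\ge0,\qquad\Im\lambda>0.
$$
Its Herglotz representation involves a non-negative matrix measure $\Sigma$ on $[0,\infty)$. If $\mathbf a(\lambda)$ and $\mathbf b(\lambda)$ are entire row vectors, it follows from this representation that
\begin{equation}\label{jump}
\mathbf a\mathcal M\mathbf b^T-\int_{[0,R]}\frac{\mathbf a(s)\,d\Sigma(s)\,\mathbf b(s)^T}{s-\lambda}
\quad\mbox{extends analytically to }|\lambda|<R.
\end{equation}

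\section{The Liouville Transformation}

In this section $f,g,p,q,G$ are evaluated at $\lambda=-1$. Define
\begin{equation}\label{liou}
y=\frac12\log\frac gf,\qquad h=\frac{dx}{dy}=2G,\qquad u=\frac12\log h.
\end{equation}
For every string, $x\mapsto y$ is a $C^1$ diffeomorphism of the line. Let $\nu$ be the image of the measure $h\,d\mu$ under this map.\footnote{The function $1/G$ is the conserved density used for KdV by Killip and Vi\c san \cite{kv}. The substitution in Theorem \ref{range} is the classical ground state transformation; compare the description of the range of the Miura map by positive solutions in \cite{kpst}.} We have
\begin{equation}\label{uy}
u_y=DG=\frac{q-p}{q+p},\qquad|u_y|\le1.
\end{equation}
Since $D^2G=2G\mu-2pqG$ and $4pqG^2=1-(DG)^2$, a second differentiation gives
\begin{equation}\label{uyy}
u_{yy}-u_y^2=\nu-1.
\end{equation}
In particular $\nu(I)\le|I|+2$ for every interval $I$, no matter how large $\mu$ is.

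\begin{theorem}\label{range}
The transformation \eqref{liou}, with $\Psi=e^{-u}\psi$, takes \eqref{string} to
\begin{equation}\label{ext}
\Psi_{yy}+(\lambda+1)\nu\Psi-\Psi=0.
\end{equation}
Its image consists of all locally finite measures $\nu\ge0$ for which \eqref{ext} has, at $\lambda=0$, a positive solution $\varphi$ such that $\int\varphi^{-2}dy$ diverges at both ends. This solution is unique up to a constant factor, and the string is recovered, up to the corresponding dilation, by
\begin{equation}\label{inv}
x=\int_0^y\frac{dy'}{\varphi(y')^2},\qquad d\mu=\varphi^2d\nu.
\end{equation}
\end{theorem}

\Proof If $\varphi$ is a positive solution at $\lambda=0$, then $\Psi=\varphi\psi$ satisfies \eqref{ext} exactly when
$$
(\varphi^2\psi_y)_y+\lambda\varphi^2\nu\psi=0,
$$
which is \eqref{string} in the variables \eqref{inv}. Given a string, \eqref{uyy} shows that $\varphi=e^{-u}$ is such a solution, and the integrals diverge because $x$ ranges over $\R$. Every other solution at $\lambda=0$ is $\varphi$ times an affine function of $x$, so it is positive only if it is a multiple of $\varphi$.

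Conversely, let $\nu$ and $\varphi$ be as stated. The divergence condition excludes $\nu=0$, so \eqref{inv} defines a string on $\R$. At $\lambda=-1$ it has the positive wave functions $e^{\pm y}/\varphi$, whose ratio increases from $0$ to $\infty$. They are therefore its Weyl solutions, and \eqref{liou} returns $y$ and $\nu$.\qed

To measure the size of a string near $+\infty$, let $\omega$ be a positive, locally absolutely continuous function on $[0,\infty)$, and set
\begin{equation}\label{energy}
E(\mu,\omega)=\int_0^\infty\Big[(D\omega)^2+\Big(\omega\rho-\frac1\omega\Big)^2\Big]dx+\int_{[0,\infty)}\omega^2d\mu_s.
\end{equation}
We say that $\mu$ has {\it finite energy on the right} if $E(\mu,\omega)<\infty$ for some $\omega$. The choice $\omega=1$ gives \eqref{fe}. The choice $\omega=\rho^{-1/2}$ admits, for example, $\rho=e^x$ and $\rho=(1+x)^a$ with $a>-1$.\footnote{Conditions of a similar nature describe the strings whose spectral measures satisfy the Szeg\H o condition \cite{bd}. We do not use that theory.}

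Suppose now that $d\mu=\rho^2dx$, with $\rho>0$ and $\rho-1\in\mathcal S$. By the usual asymptotics of Jost solutions, $p-1$ and $q-1$ belong to $\mathcal S$. Here $d\nu=r^2dy$ with $r=h\rho$, and by \eqref{uyy}
\begin{equation}\label{dens}
\mathcal E:=(r-1)^2+u_y^2=2(1-r)+u_{yy}.
\end{equation}
A change of variables shows that the integral of $\mathcal E\,dy$ over the set $x>0$ is $E(\mu,h^{1/2})$.

\begin{theorem}\label{initial}
Suppose $\rho>0$, $\rho-1\in\mathcal S$, and $\omega=1$ for large $x$. Then $\int_I\mathcal E\,dy\le4$ for each interval $I$ of length one, and
$$
\int_0^\infty\mathcal E\,dy\le E(\mu,\omega)+1+\tfrac12\omega(0)^2q(0).
$$
\end{theorem}

\Proof The first bound follows from \eqref{dens} and \eqref{uy}. For the second, let $e_\omega$ be the expression in square brackets in \eqref{energy}. The equations $Dp=p^2-\rho^2$ and $Dq=\rho^2-q^2$ give
\begin{align*}
2(p-\rho)&=e_\omega+D(\omega^2p-2\log\omega)-(\omega p-\omega^{-1}+D\omega)^2,\\
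2(q-\rho)&=e_\omega-D(\omega^2q-2\log\omega)-(\omega q-\omega^{-1}-D\omega)^2.
\end{align*}
Add these and integrate. Since $p-q\to0$ at $+\infty$,
$$
\int_0^\infty2(1-r)\,dy=\int_0^\infty(p+q-2\rho)\,dx\le E(\mu,\omega)+\tfrac12\omega(0)^2\big(q(0)-p(0)\big).
$$
Now use \eqref{dens}, \eqref{uy} and $p(0)\ge0$.\qed

\section{The Harry Dym Flow}

A {\it weak solution} on $[0,T]$ is a continuous family of locally finite measures $\mu^t\ge0$, with $\mu^0$ a string, that has the following properties. For almost every $t$ we have $d\mu^t=\rho(x,t)^2dx$ with $\rho\ge0$. For every bounded interval $I$,
\begin{equation}\label{class}
\rho^2\in L^2(I\times(0,T)),\qquad c=1/\rho\in L^2(0,T;H^1(I)).
\end{equation}
Finally, \eqref{hd} holds in the sense of distributions. No uniformity in $I$ is required.

If $c(\cdot,t)\in H^1_{\rm loc}$ vanished at $x_0$, then $c^2\le C|x-x_0|$ nearby, and $c^{-2}$ would not be locally integrable. So for almost every $t$ the function $\rho(\cdot,t)$ is continuous, positive, and in $H^1_{\rm loc}$. We call such times {\it regular}.

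We first show that the Lax pair survives at this regularity. Fix $\chi_0\in C_c^\infty$ with integral one, and let $M(\cdot,t)$ be the left continuous primitive of $\mu^t$ for which
\begin{equation}\label{mass}
\int\chi_0M\,dx=\frac12\int_0^t\!\!\int cD^2\chi_0\,dx\,dt'.
\end{equation}
Then $M$ is locally bounded, it is continuous in $t$ with values in $L^1_{\rm loc}$, and $M_t=\frac12D^2c$.

\begin{theorem}\label{lax}
Given a weak solution, the row $\theta(x,\lambda)$ of the string $\mu^0$ extends to a continuous function $\theta(x,t,\lambda)$ on $\R\times[0,T]\times\mathbb C$. For each $t$ its entries are wave functions of $\mu^t$ with Wronskian one, and
\begin{equation}\label{time}
\theta_t=\lambda\big(c\,D\theta-\tfrac12(Dc)\,\theta\big)
\end{equation}
in the sense of distributions. For each $(x,t)$ it is entire in $\lambda$, real for real $\lambda$, and bounded by $\exp\big(C(1+|\lambda|)^3\big)$. Moreover $\theta(x,t,0)=(1,x)$.
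\end{theorem}

\Proof We remove $\mu$ and $D^2c$ from the Lax pair by a change of gauge. Set
\begin{gather*}
\Gamma=\begin{pmatrix}1&0\\\lambda M&1\end{pmatrix},\qquad
U=\Gamma\begin{pmatrix}0&1\\0&0\end{pmatrix}\Gamma^{-1},\\
V=\Gamma\begin{pmatrix}-\frac12\lambda Dc&\lambda c\\-\lambda^2\rho&\frac12\lambda Dc\end{pmatrix}\Gamma^{-1}.
\end{gather*}
The equation $DZ=UZ$ says that $Z=\Gamma\binom{\theta}{D\theta}$ for a row $\theta$ of wave functions. The first row of $Z_t=VZ$ is then \eqref{time}.

Define $\Gamma_\eps,U_\eps,V_\eps$ by replacing $M,c,\rho$ with their mollifications in $x$, and put $m_\eps=DM_\eps$. Since $\partial_tM_\eps=\frac12D^2c_\eps$, a computation gives
\begin{align*}
\mathcal F_\eps&:=\partial_tU_\eps-DV_\eps+[U_\eps,V_\eps]\\
&=\lambda^2\,\Gamma_\eps\begin{pmatrix}m_\eps c_\eps-\rho_\eps&0\\m_\eps Dc_\eps+D\rho_\eps&\rho_\eps-m_\eps c_\eps\end{pmatrix}\Gamma_\eps^{-1}.
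\end{align*}
By \eqref{class}, $m_\eps,c_\eps,Dc_\eps$ converge to $\rho^2,c,Dc$ in $L^2(I\times(0,T))$, and $D\rho=-\rho^2Dc$ belongs to $L^1(I\times(0,T))$. Hence $\mathcal F_\eps\to0$ and $V_\eps\to V$ in the latter space. By Fubini's theorem we can choose a point $x_0$ and a sequence $\eps\to0$ such that $V_\eps(x_0,\cdot)\to V(x_0,\cdot)$ in $L^1(0,T)$. One choice serves for all $\lambda$, since $V$ is a polynomial in $\lambda$.

Let $\Phi_\eps$ solve $D\Phi_\eps=U_\eps\Phi_\eps$ and equal the identity at $x=x_0$, and define $\Phi$ in the same way from $U$. Then $\Phi$ is continuous, the $\Phi_\eps^{\pm1}$ are locally uniformly bounded, and $\Phi_\eps\to\Phi$ pointwise. The matrix $Y_\eps=\Phi_\eps^{-1}(V_\eps\Phi_\eps-\partial_t\Phi_\eps)$ satisfies
$$
DY_\eps=-\Phi_\eps^{-1}\mathcal F_\eps\Phi_\eps,\qquad Y_\eps(x_0,t)=V_\eps(x_0,t).
$$
So $Y_\eps\to V(x_0,t)$ in $L^1(I\times(0,T))$, and $\Phi_t=V\Phi-\Phi V(x_0,t)$. Let $R(t)$ solve
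$$
\dot R=V(x_0,t)R,\qquad R(0)=\Phi(0,0)^{-1}\Gamma(0,0).
$$
Then $Z=\Phi R$ satisfies both equations, and its first row has the required value at $t=0$. The remaining assertions hold because $U$ and $V$ are real, trace-free polynomials in $\lambda$ of degree at most three, and $V=0$ at $\lambda=0$.\qed

The argument so far is local. To control the ends of the string, define a {\it sound ray} to be a locally absolutely continuous curve $x(t)$, on a subinterval of $[0,T]$, such that $0\le\dot x\le c(x,t)$ almost everywhere. A weak solution is {\it complete} if all its sound rays are bounded.

We shall use the following chain rule. Suppose $\eta$ and $D\eta$ are continuous on $\R\times[0,T]$, and $\eta_t+\kappa^2cD\eta=0$. Then along any absolutely continuous curve $\eta$ is absolutely continuous, and
\begin{equation}\label{chain}
\frac d{dt}\eta(x(t),t)=(\dot x-\kappa^2c)D\eta .
\end{equation}
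In fact $c$ is continuous in $x$ and $\sup_Ic$ is integrable in $t$, so the equation for $\eta$, integrated in time, holds for every $x$. The increment of $\eta$ along the curve between times $t_1$ and $t_2$ is therefore
$$
\int_{t_1}^{t_2}\big[D\eta(x(t),t_2)\,\dot x(t)-\kappa^2(cD\eta)(x(t_1),t)\big]dt .
$$
Summing over finer and finer partitions, we obtain \eqref{chain} by dominated convergence.

Now let $\kappa>0$, and let $\psi_1,\psi_2$ be real constant combinations of $\theta_1,\theta_2$ with positive Wronskian. By \eqref{time}, a continuous branch of the angle $\vartheta=\arg(\psi_1+i\psi_2)$ satisfies
\begin{equation}\label{angle}
D\vartheta=\frac{\psi_1D\psi_2-\psi_2D\psi_1}{\psi_1^2+\psi_2^2}>0,\qquad\vartheta_t+\kappa^2cD\vartheta=0,
\end{equation}
so \eqref{chain} applies to it. The next theorem takes the place of the linear evolution of the scattering data in \cite{bss}.

\begin{theorem}\label{evolve}
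Let $\mu^t$ be a complete weak solution, and let $\alpha,\beta$ be the vectors \eqref{data} of $\mu^0$. Then every $\mu^t$ is a string, and for $\lambda\in\Omega$ its Weyl solutions are
\begin{equation}\label{fg}
f(x,t,\lambda)=\theta(x,t,\lambda)\alpha(\lambda),\qquad g(x,t,\lambda)=\theta(x,t,\lambda)\beta(\lambda).
\end{equation}
\end{theorem}

\Proof Define $f,g$ by \eqref{fg}. Take $0<\kappa\le1$, and let $\vartheta=\arg(f+ig)$, with range $(0,\pi/2)$ at $t=0$. By Carath\'eodory's theorem a solution of $\dot x=\kappa^2c$ passes through each point of $\R\times[0,T]$. It is a sound ray, so it stays bounded and extends to all of $[0,T]$. By \eqref{chain}, $\vartheta$ is constant along it. Hence the range of $\vartheta(\cdot,t)$ is $(0,\pi/2)$ for every $t$.

This means that $f$ and $g$ are positive and that $g/f$ increases from $0$ to $\infty$. They cannot both be affine, so $\mu^t\ne0$, and by \S2 they are the Weyl solutions. The assertion extends to all $\lambda\in\Omega$ by analytic continuation.\qed

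\begin{theorem}\label{criteria}
A weak solution is complete if, for each choice of the sign $\pm$, one of the following holds:
\begin{gather}
\liminf_{x\to\pm\infty}\ \frac1{x^2}\int_0^Tc(x,t)\,dt=0;\label{crit1}\\
\int_{\pm x>0}|x|\,d\mu^t=\infty\quad\mbox{for all }t\in[0,T].\label{crit2}
\end{gather}
\end{theorem}

\Proof We show that no sound ray tends to $+\infty$; the other end is treated in the same way, with time reversed. For $\kappa>0$ let $\vartheta_\kappa=\arg(\theta_1+i\theta_2)$. The function
\begin{align*}
s_\kappa(x,t)&=\theta_1(0,t)\theta_2(x,t)-\theta_2(0,t)\theta_1(x,t)\\
&=|\theta(0,t)|\,|\theta(x,t)|\sin\big(\vartheta_\kappa(x,t)-\vartheta_\kappa(0,t)\big)
\end{align*}
is the wave function with value $0$ and slope $1$ at $x=0$, so $s_\kappa\ge x$ for $x>0$. Consequently $\vartheta_\kappa$ is bounded for $x>0$, and $s_\kappa\le C|\theta|$. Since $D(\theta/s_\kappa)=-\theta(0,t)/s_\kappa^2$, we also have $|\theta|\le Cs_\kappa$ for $x\ge1$. These bounds are uniform in $t$. By \eqref{angle},
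$$
\Delta_\kappa(x):=\vartheta_\kappa(x,0)-\vartheta_\kappa(x,T)=\kappa^2\int_0^T\frac{c\,dt}{|\theta|^2},
$$
and this is a bounded function of $x>0$. We claim that $\liminf\Delta_1=0$ as $x\to\infty$.

Under \eqref{crit1} this follows from $|\theta|\ge x/C$. Under \eqref{crit2} it is enough to show that $s_1/s_{1/2}\to\infty$ uniformly in $t$, for then $\Delta_1=o(\Delta_{1/2})$. Fix $t$ and expand
$$
s_\kappa=\sum_{j\ge0}\kappa^{2j}\tau_j,\qquad\tau_0=x,\qquad\tau_{j+1}(x)=\int_0^x(x-x')\tau_j(x')\,d\mu^t(x').
$$
Condition \eqref{crit2} gives $\tau_1/\tau_0\to\infty$, and l'H\^opital's rule then gives $\tau_{j+1}/\tau_j\to\infty$ for all $j$, by induction. Thus each single term of $s_{1/2}$ is negligible as $x\to\infty$, and $s_1\ge4^N(1-o(1))s_{1/2}$ for every $N$. The ratio $s_1/s_{1/2}$ is continuous in $t$, and its $x$-derivative is $\frac34s_{1/2}^{-2}\int_0^xs_1s_{1/2}\,d\mu^t\ge0$. By Dini's theorem the divergence is uniform, and the claim follows.

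The limit $\vartheta_1(+\infty,t)$ is non-increasing in $t$, so by the claim it is a constant $\vartheta_+$. Suppose that a sound ray starts at $(x_0,t_0)$ and tends to $+\infty$ as $t\uparrow t_*$. By \eqref{chain}, $\vartheta_1$ does not increase along it. Hence $\vartheta_1(x,t_*)\le\vartheta_1(x_0,t_0)<\vartheta_+$ for all $x$, which is a contradiction.\qed

An example of an incomplete solution is the travelling wave
\begin{equation}\label{wave}
c=\coth^2\zeta,\qquad x-t=\zeta-\coth\zeta,\qquad0<\zeta<\infty,
\end{equation}
a companion of the cusp soliton of \cite{wis}. Here $Dc=-2(c-1)/\sqrt c$, so $D^2c=2(1-\rho^2)$, which implies \eqref{hd}. The solution is smooth on $\R^2$. It tends to $1$ exponentially as $x\to+\infty$, and $c\sim x^2$ as $x\to-\infty$. Along $\dot x=c$ we have $\dot\zeta=\operatorname{sech}^2\zeta$, so sound rays enter from $-\infty$ at every instant.

\section{Uniqueness}

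For the homogeneous string, \eqref{fg} gives $f=e^{-\kappa x+\kappa^3t}$. We now show that the leading term of the exponent is the same for every complete solution. Note that the error below is smaller than the main term by more than a full power of $\kappa$.

\begin{theorem}\label{growth}
For a complete weak solution, and for each $(x,t)$,
\begin{equation}\label{asym}
\log|f(x,t,\lambda)|=t\Re\kappa^3+o(|\lambda|)
\end{equation}
as $\lambda\to\infty$ in any fixed direction in $\Omega$.
\end{theorem}

\Proof Fix $\arg\kappa$ and take $|\kappa|\ge1$. At a regular time put $z=cp/\kappa$. By Theorem \ref{evolve}, \eqref{time} and \eqref{riccati},
$$
\frac{f_t}f=\kappa^3+\kappa^2\big[\kappa(z-1)+\tfrac12Dc\big],\qquad c\,Dz=z\,Dc+\kappa(z^2-1).
$$
By \eqref{cone}, $\Re z\ge|z|\cos(\arg\kappa)$. We may therefore divide the second equation by $z+1$, and obtain
$$
\kappa(z-1)+\tfrac12Dc=c\,D\ell-\frac12\,\frac{z-1}{z+1}\,Dc,\qquad\ell=\log\frac{1+z}2.
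$$
Choose a real $\chi\in C_c^\infty(I)$ with $\int\chi^2=1$. Then
\begin{align}
J(t,\kappa)&:=\int\chi^2\big[\kappa(z-1)+\tfrac12Dc\big]dx\label{J1}\\
&=-\int(2cD\chi+\chi Dc)\,\chi\ell\,dx-\frac12\int\chi^2\,\frac{z-1}{z+1}\,Dc\,dx.\label{J2}
\end{align}
Let $H(t)=1+\|c(\cdot,t)\|_{H^1(I)}$ and $N=\int\chi^2(1+|z|)\,dx$. Since $|\ell|^2\le C(1+|z|)$ and $|z-1|\le|z+1|$, formula \eqref{J2} gives $|J|\le CHN^{1/2}$. Dividing \eqref{J1} by $\kappa$ and taking real parts, we find $N\le C(1+HN^{1/2})$. Hence
$$
N\le CH^2,\qquad|J|\le CH^2,
$$
with $C$ independent of $t$ and $|\kappa|$. By \eqref{class}, $H^2$ is integrable.

At a fixed regular time, $z\to1$ pointwise by \eqref{wkb}. Thus $\chi\ell$ is bounded in $L^2$ and tends to zero pointwise, so it tends to zero weakly. It follows from \eqref{J2} that $J\to0$. By dominated convergence,
$$
\int\chi^2\log\Big|\frac{f(x,t,\lambda)}{f(x,0,\lambda)}\Big|\,dx
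=\Re\Big(\kappa^3t+\kappa^2\int_0^tJ\,dt'\Big)=t\Re\kappa^3+o(|\lambda|).
$$
Finally $f(0,0,\lambda)=1$, and by \eqref{crude} the oscillation of $\log|f|$ on a bounded interval is $O(|\kappa|)$, both at time $0$ and at time $t$.\qed

We shall combine this with the following result of de Branges \cite[Lemma 8]{db}: {\it if $P$ and $Q$ are entire functions of zero exponential type, and}
\begin{equation}\label{dbl}
\min\{|P(\lambda)|,|Q(\lambda)|\}\le\frac C{|\Im\lambda|}
\end{equation}
{\it for all non-real $\lambda$, then $P$ or $Q$ vanishes identically.}

\begin{theorem}\label{unique}
Two complete weak solutions on $[0,T]$ with the same initial string are equal.
\end{theorem}

\Proof The two solutions share the objects $\alpha,\beta,W,\mathcal M,\Sigma$, which belong to the initial string. Fix a time $t$ that is regular for both, and two points $x_1,x_2$. Let $\mathbf a(\lambda)$ be the row $\theta(x_1,t,\lambda)$ of the first solution, and let $\mathbf b(\lambda)$ be the row $\theta(x_2,t,\lambda)$ of the second. Let $f_j,g_j,G_j$ be the Weyl solutions \eqref{fg} and the Green's function of the $j$-th solution at $(x_j,t)$. Then $G_1=\mathbf a\mathcal M\mathbf a^T$ and $G_2=\mathbf b\mathcal M\mathbf b^T$. The mixed products
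$$
A=\frac{g_1f_2}W=G_1\frac{f_2}{f_1},\qquad B=\frac{f_1g_2}W=G_2\frac{f_1}{f_2}
$$
satisfy
\begin{equation}\label{AB}
AB=G_1G_2,\qquad A+B=2\,\mathbf a\mathcal M\mathbf b^T,\qquad B-A=F,
\end{equation}
where $F=a_1b_2-a_2b_1$ is entire and $F(0)=x_2-x_1$. We shall prove that $F$ does not change sign on the negative axis.

By \eqref{jump} and Stieltjes inversion, the measures that represent $G_1$ and $G_2$ in \eqref{green} are $\mathbf a\,d\Sigma\,\mathbf a^T$ and $\mathbf b\,d\Sigma\,\mathbf b^T$. By the Cauchy--Schwarz inequality, the integral
$$
K(\lambda)=\int_{[0,\infty)}\frac{\mathbf a(s)\,d\Sigma(s)\,\mathbf b(s)^T}{s-\lambda}
$$
converges absolutely in $\Omega$, and
\begin{equation}\label{cs}
K^2\le G_1G_2=AB\qquad\mbox{for }\lambda<0.
\end{equation}
By \eqref{jump} and \eqref{AB}, the functions
$$
P=A-K,\qquad Q=B-K
$$
are entire. Each of $K,G_1,G_2$ is bounded by $C(1+|\lambda|)/|\Im\lambda|$. Since $AB=G_1G_2$, it follows that
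\begin{equation}\label{min}
\min\{|P|,|Q|\}\le\frac{C(1+|\lambda|)}{|\Im\lambda|}.
\end{equation}

We next check that $P$ and $Q$ have zero exponential type. By \eqref{AB} and Theorem \ref{lax} they are bounded by $\exp\big(C(1+|\lambda|)^3\big)/|\Im\lambda|$. The mean value inequality for $\log|P|$ and $\log|Q|$ on unit discs removes the denominator, so their order is at most three. In every non-real direction, Theorem \ref{growth} gives $\log|f_1/f_2|=o(|\lambda|)$, because the terms $t\Re\kappa^3$ cancel. Thus $|P|+|Q|\le e^{o(|\lambda|)}$ in each such direction. Divide the plane into sectors with non-real sides and opening less than $\pi/3$. The Phragm\'en--Lindel\"of theorem, applied in each of them, shows that the type is zero.

If neither $P$ nor $Q$ were constant, each would have a zero, by Hadamard's theorem. Dividing out one zero from each would turn \eqref{min} into \eqref{dbl}, contrary to de Branges' lemma. So one of them, say $P$, is a constant $d$. Along the imaginary axis $K\to0$, and $G_j\to0$ by \eqref{wkb}. If $d\neq0$, then $A\to d$ and $B=G_1G_2/A\to0$ there. So $Q$, which has zero type, tends to zero in both directions along a line, and hence vanishes. In all cases $P\equiv0$ or $Q\equiv0$.

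For $\lambda<0$ the functions \eqref{fg} are continuous, have no zeros, and are positive at time $0$. Hence $A,B>0$ there. If $P\equiv0$, then \eqref{cs} reads $A^2\le AB$, so $F\ge0$ on the whole negative axis. If $Q\equiv0$, then $F\le0$ on the whole negative axis.

The sign is determined by $F(0)$. Thus $F(-1)\ge0$ when $x_2>x_1$, and $F(-1)\le0$ when $x_2<x_1$. By continuity $F(-1)=0$ when $x_1=x_2$. In other words, at $\lambda=-1$ the ratio $g/f$ is the same function of $x$ for both solutions. Its derivative is $W/f^2$, so $f$ is the same, and so is $\mu^t=D^2f/f$. This holds for almost every $t$, and by continuity for every $t$.\qed

Theorem \ref{growth} also gives an obstruction to existence.

\begin{theorem}\label{none}
A string that vanishes near $+\infty$ is not the initial value of a complete weak solution on any interval $[0,T]$, $T>0$.
\end{theorem}

\Proof Suppose that it is. After a translation $\mu^0([0,\infty))=0$, so $p(0)=0$ at time $0$. Then $f(0,T,\lambda)=\theta_1(0,T,\lambda)$ is entire, of finite order, and equal to $1$ at $\lambda=0$. By \eqref{asym} and the Phragm\'en--Lindel\"of theorem, $\log|f|\le C(1+|\lambda|^{3/2})$. Jensen's formula and Fatou's lemma now give
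$$
0\le\limsup_{R\to\infty}R^{-3/2}\int_{-\pi}^\pi\log|f(0,T,-Re^{i\gamma})|\,d\gamma
\le T\int_{-\pi}^\pi\cos\frac{3\gamma}2\,d\gamma=-\frac{4T}3,
$$
which is impossible.\qed

\section{Existence}

We begin with smooth data: $\rho>0$ and $\rho-1\in C_c^\infty$. This case belongs to the theory of \cite{bss}. It can also be read off from the global solvability in $\mathcal S$ of the modified KdV equation \cite{kato}, \cite{tsu},
$$
v_t=-\tfrac14(v_{\xi\xi}-2v^3)_\xi .
$$
Take $\xi=x+\int_{-\infty}^x(\rho-1)$ and $v=\frac12(\log c)_\xi$ at $t=0$, and at later times define
$$
c=\exp\Big(2\int_{-\infty}^\xi v\,d\xi'\Big),\qquad x=\xi+\int_{-\infty}^\xi(c-1)\,d\xi'.
$$
The condition $\int v=0$ is conserved, so $c-1$ remains in $\mathcal S$. The equation for $v$ gives $x_t=-\frac12c(v_\xi-v^2)$. The inverse function $\xi(x,t)$ therefore satisfies
\begin{equation}\label{xi}
D\xi=\rho,\qquad\xi_t=\tfrac12(v_\xi-v^2)=\tfrac14cD^2c-\tfrac18(Dc)^2,
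\end{equation}
and cross-differentiation gives \eqref{hd}. The solution is complete, because $c$ is bounded on $\R\times[0,T]$.

We apply the transformation \eqref{liou} to this solution at each time, using the Weyl solutions \eqref{fg} at $\lambda=-1$. This normalization changes $y$ only by a function of $t$. By \eqref{time},
\begin{equation}\label{transport}
y_t+c\,Dy=0 .
\end{equation}
Put $b=1/r=c/h$. The functions $b-1$ and $u$ are of Schwartz class in $y$, locally uniformly in $t$. With $(y,t)$ as independent variables,
\begin{equation}\label{frame}
x_t=hb,\qquad u_t=bu_y+\tfrac12b_y,\qquad Dc=b_y+2bu_y.
\end{equation}
In these variables $\xi_y=r$, and the time derivative of $\xi$ exceeds the one in \eqref{xi} by $\rho c=1$. Also $cD^2c=b(Dc)_y$, so by \eqref{frame}
$$
\tfrac14cD^2c-\tfrac18(Dc)^2=\tfrac14bb_{yy}-\tfrac18b_y^2+\tfrac12b^2(u_{yy}-u_y^2).
$$
With \eqref{uyy}, this gives the conservation law
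\begin{equation}\label{law}
r_t=\Big[\tfrac18(b^2)_{yy}-\tfrac38b_y^2+\tfrac12(1-b^2)\Big]_y .
\end{equation}
The advantage of the variable $y$ is that $b^2$ and $b_y^2$ enter the flux with the same sign.

For an integer $j$ let $w(y)=(1+e^{j-y})^{-1}$. Then $w'>0$, $\int w'=1$, and $w'''=w'(1-6w+6w^2)\le w'$. By \eqref{law},
$$
\frac d{dt}\int w(1-r)\,dy\le\frac12-\frac38\int w'(b^2+b_y^2)\,dy.
$$
By \eqref{dens} and \eqref{uy}, $2\int w(1-r)$ differs from $\int w\mathcal E$ by at most $1$. Therefore
\begin{equation}\label{kato}
\int w\,\mathcal E(y,t)\,dy+\frac34\int_0^t\!\!\int w'(b^2+b_y^2)\,dy\,dt'\le\int w\,\mathcal E(y,0)\,dy+t+2.
\end{equation}
This will control $c$. To control $\rho$ we use a second identity, in the original variables. It follows from \eqref{xi}, $DM=\rho^2$ and $M_t=\frac12D^2c$:
\begin{equation}\label{dual}
(\rho M)_t=\tfrac38(D\log\rho)^2+D^2\big(\tfrac14Mc\,Dc\big)-D\big(\tfrac38M(Dc)^2\big).
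\end{equation}

\begin{theorem}\label{exist}
Let $\mu$ be a string with finite energy on the right. Then there is exactly one family $\mu^t$, $t\ge0$, with $\mu^0=\mu$, that is a complete weak solution on every interval $[0,T]$. Each $\mu^t$ has finite energy on the right.

If strings $\mu_n$ converge to $\mu$, and $E(\mu_n,\omega_n)+\omega_n(0)$ is bounded for some choice of the $\omega_n$, then $\mu_n^t\to\mu^t$ uniformly on bounded intervals of time.
\end{theorem}

\Proof {\it Approximation.} Suppose $E(\mu,\omega)<\infty$. Let $\omega_n=\omega$ on $[0,n]$. Continue it linearly to the value $1$, over an interval so long that it contributes at most $1$ to $\int(D\omega_n)^2$, and let $\omega_n=1$ thereafter. Let $\tilde\mu_n$ equal $dx$ on $(-\infty,-n)$, $\mu$ on $[-n,n]$, and $\omega_n^{-4}dx$ on $(n,\infty)$. Then $E(\tilde\mu_n,\omega_n)\le E(\mu,\omega)+1$, and for large $R$
\begin{equation}\label{expand}
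E(\tilde\mu_n,\omega_n)=\int_0^R\big[(D\omega_n)^2+\omega_n^{-2}-2\tilde\rho_n\big]dx+\int_{[0,R]}\omega_n^2\,d\tilde\mu_n .
\end{equation}
Put $\rho_n^2=(1-\eps)\,\tilde\mu_n*\delta_\eps+\eps$, where $\delta_\eps\ge0$ is a standard mollifier. By Jensen's inequality $\rho_n\ge(1-\eps)^{1/2}\tilde\rho_n*\delta_\eps$. So for small $\eps=\eps_n$, replacing $\tilde\mu_n$ by $\mu_n=\rho_n^2dx$ increases \eqref{expand} by at most $1$. Taking $\eps_n\to0$, we obtain smooth data $\mu_n\to\mu$ with
\begin{equation}\label{approx}
E(\mu_n,\omega_n)\le E(\mu,\omega)+2,\qquad\omega_n(0)=\omega(0).
\end{equation}

\medskip
{\it Bounds.} Now let $\mu_n\to\mu$ be any sequence of smooth data such that $E(\mu_n,\omega_n)+\omega_n(0)$ is bounded and each $\omega_n$ equals $1$ for large $x$. Fix $T$. All bounds in this step are uniform in $n$ and in $t\in[0,T]$, and we omit the index $n$.

At $t=0$ the Weyl solutions converge, so $q(0)\le g(1)-1$ is bounded. By Theorem \ref{initial}, the right side of \eqref{kato} is at most $C(1+|j|)$. Hence for every integer $j$
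\begin{equation}\label{main}
\int_j^\infty\mathcal E(y,t)\,dy+\int_0^T\|b\|^2_{H^1(j,j+1)}\,dt'\le C(1+|j|).
\end{equation}

On bounded intervals of $y$, the functions $u$ and $x$ are bounded at $t=0$, because the maps $x\mapsto y$ and the functions $G$ converge locally uniformly to those of $\mu$. By \eqref{frame}, \eqref{uy} and \eqref{main}, the mean of $u$ over $(j,j+1)$ changes by a bounded amount. Since $|u_y|\le1$, the function $u$ remains bounded on bounded intervals of $y$. So does $x$, since $x_t=hb$.

Conversely, we claim that $y$ remains bounded on bounded intervals of $x$. For fixed $x$, \eqref{transport} says that $y$ decreases at the rate $b(y,t)$. If it crosses the interval $(j,j+1)$ during a time interval of length $T_j$, then by \eqref{main}
$$
1\le T_j\int_0^T\sup_{(j,j+1)}b^2\,dt\le CT_j(1+|j|).
$$
Since $\sum T_j\le T$ and the harmonic series diverges, only a bounded number of intervals can be crossed. This proves the claim.

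We can now return to the variable $x$. On each set $I\times[0,T]$ the functions $y$, $h$ and $1/h$ are bounded. The mass $\mu^t(I)$ is bounded, since $d\mu=h^{-1}d\nu$. By \eqref{frame} and \eqref{main}, $c=hb$ is bounded in $L^2(0,T;H^1(I))$. It follows from \eqref{mass} that $M$ is locally bounded. Integrating \eqref{dual} against a cutoff function of $x$, we see that $D\log\rho$ is bounded in $L^2(I\times(0,T))$. Since
$$
\sup_I\rho\le\mu^t(I)^{1/2}\big(|I|^{-1/2}+\|D\log\rho\|_{L^2(I)}\big),\qquad\int_I\rho^4dx\le\mu^t(I)\sup_I\rho^2,
$$
the density $\rho^2$ is bounded in $L^2(I\times(0,T))$.

\medskip
{\it The limit.} The measures $\mu_n^t$ have locally bounded mass, and by \eqref{hd} they are equicontinuous in $t$ as distributions. Along a subsequence they converge, uniformly in $t$, to a continuous family $\mu^t$. The convergence holds in $C([0,T];H^{-1}_{\rm loc})$, because bounded sets of measures are precompact in $H^{-1}_{\rm loc}$. We may also assume that $\rho_n^2\to m$ and $c_n\to c$ weakly in the spaces \eqref{class}. Then $d\mu^t=m\,dx$ for almost every $t$, and $m_t=\frac12D^3c$.

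We identify $m$ by Minty's monotonicity argument \cite{minty}. Strong convergence in $H^{-1}_{\rm loc}$ and weak convergence in $H^1_{\rm loc}$ imply that $c_n\rho_n^2\to cm$ as distributions. For every rational $a>0$ we have $(c_n-a)(\rho_n^2-a^{-2})\le0$, and hence $(c-a)(m-a^{-2})\le0$ almost everywhere. This forces $c>0$ and $m=c^{-2}$ almost everywhere. So $\mu^t$ is a weak solution.

\medskip
{\it Completeness.} The functions $y_n(x,t)$ are locally equicontinuous, by \eqref{transport} and the bounds on $c_n$ and $1/h_n$. Their derivatives $Dy_n=1/h_n$ are locally uniformly Lipschitz in $x$, because $|Dh_n|\le2$. Along a subsequence, therefore, $y_n\to y$ and $Dy_n\to Dy=1/h>0$ locally uniformly, and \eqref{transport} holds in the limit. Since $x$ is bounded on bounded intervals of $y_n$, we have $y\to\pm\infty$ as $x\to\pm\infty$, uniformly in $t$.

By \eqref{chain}, $y$ does not increase along a sound ray. The ray is therefore bounded above as $t$ increases and bounded below as $t$ decreases. Being non-decreasing, it is bounded. Thus the solution is complete. By Theorem \ref{unique} it is the only one, the whole sequence converges, and the solutions for different $T$ agree.

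\medskip
{\it The remaining assertions.} Fix $t$. By \eqref{main} and the bound on $y_n(0,t)$, the energies $E(\mu_n^t,h_n^{1/2})$ are bounded. Write their contributions from $(0,R)$ in the form \eqref{expand}. We have $h_n\to h$ locally uniformly, and any weak $L^2_{\rm loc}$ limit $\bar\rho$ of $\rho_n(\cdot,t)$ satisfies $\bar\rho^2dx\le d\mu^t$. Hence each term is lower semicontinuous along the sequence. Letting $R\to\infty$, we obtain $E(\mu^t,h^{1/2})<\infty$.

Finally, let $\mu_n\to\mu$ be as in the statement, and fix a metric for the convergence of measures. By what has been proved, each $\mu_n$ has a smooth approximation, with bounds as in \eqref{approx}, whose solution is within $1/n$ of $\mu_n^t$ on $[0,T]$. These smooth data converge to $\mu$ and satisfy the hypotheses of the second step. Their solutions therefore converge to $\mu^t$, and so do the $\mu_n^t$.\qed

In particular, at almost every $t>0$ all gaps and all singular mass in the initial string have disappeared, and the density is continuous and positive. Equation \eqref{hd} and the notion of completeness are invariant under $(x,t)\mapsto(-x,-t)$. So if the reflected string also has finite energy on the right, as happens when $\rho-1\in L^2(\R)$ and $\mu_s$ is finite, the solution exists for all real $t$.

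The initial value of the wave \eqref{wave} satisfies \eqref{fe}. By Theorem \ref{exist} it also has a complete solution, which differs from \eqref{wave} on every interval $[0,T]$. The rescaling $\rho(ax,a^3t)$ produces such a pair with $c\sim a^2x^2$ for the incomplete member, for any $a>0$. Thus completeness cannot be omitted from Theorem \ref{unique}, and the value $0$ in \eqref{crit1} cannot be replaced by any positive bound.

\end{document}
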